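\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tail}{Tail}

\begin{document}

\title[A short proof of $C^{2,\alpha}$ regularity]{A short proof of the $C^{2,\alpha}$ regularity of free boundaries in parabolic non-local obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kukuljan proved that in the parabolic obstacle problem for integro-differential operators of order $2s>1$ the free boundary is $C^{2,\alpha}$ near regular points. We give a short proof that needs no higher order boundary Harnack inequality.

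Second derivatives of the solution, taken in directions tangent to the free boundary at a given point, are large solutions of the linear equation whose singular part vanishes quadratically at that point. A single boundary expansion of order less than $2s$ therefore applies to first and second derivatives alike. The proof works for $C^2$ kernels and gives every exponent $\alpha<2s-1$.
\end{abstract}

\maketitle

\section{Introduction}

Given an obstacle $\varphi\colon\R^n\to\R$, the parabolic non-local obstacle problem asks for a function $u$ such that
\begin{equation}\label{eq:problem}
\begin{array}{rcll}
\min\{(\partial_t+L)u,\,u-\varphi\}&=&0&\text{in }\R^n\times(0,T),\\
u(\cdot,0)&=&\varphi&\text{in }\R^n.
\end{array}
\end{equation}
Here
\begin{equation}\label{eq:L}
Lu(x,t)=\mathrm{p.v.}\!\int_{\R^n}\big(u(x,t)-u(y,t)\big)K(x-y)\,dy,\qquad \frac{\lambda}{|y|^{n+2s}}\le K(y)\le\frac{\Lambda}{|y|^{n+2s}},
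\end{equation}
with $K$ even and homogeneous. The model case is $L=(-\Delta)^s$. A point $X_0$ of the free boundary $\partial\{u>\varphi\}$ is \emph{regular} if the supremum of $u-\varphi$ over the parabolic cylinder $Q_r(X_0)$ is comparable to $r^{1+s}$ for small $r$.

In the elliptic problem the free boundary is $C^{1,\alpha}$ near regular points \cite{CSS08,CRS17}, and it is smooth there when the data are smooth \cite{JN17,KRS19,AR20}. A second proof of smoothness for general kernels, based on a weighted equation for the quotient of two derivatives, was given in \cite{BRW25}.

For the parabolic problem, the regularity of solutions was first studied in \cite{CF13}. When $s>\frac12$ the free boundary is $C^{1,\alpha}$ in space and time near regular points. This is due to Barrios, Figalli and Ros-Oton \cite{BFR18} for $(-\Delta)^s$, and to Figalli, Ros-Oton and Serra \cite{FRS23} in general. Kukuljan \cite{K22} improved $C^{1,\alpha}$ to $C^{2,\alpha}$. The purpose of this paper is to give a simpler proof of that theorem, in the following slightly stronger form. (The spaces $C^{2+\alpha}_p$ are recalled in Section~\ref{sec:notation}.)

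\begin{theorem}\label{thm:main}
Let $s\in(\frac12,1)$, let $L$ be as in \eqref{eq:L} with $K\in C^2(\mathbb S^{n-1})$, and let $u$ solve \eqref{eq:problem} with $\varphi\in C^4(\R^n)$.

Then, for every $\alpha\in(0,2s-1)$, the free boundary $\partial\{u>\varphi\}$ is $C^{2+\alpha}_p$ near each regular point.
\end{theorem}

In \cite[Theorem 1.1]{K22} the kernel is $C^5$, and the proof there gives $\alpha<\min\{2s-1,1-s\}$. Following \cite{DS15,AR20}, that proof writes the normal to the free boundary in terms of quotients of first derivatives of $v=u-\varphi$, and shows that these quotients are better than $C^1$. This requires boundary expansions of order up to $3s$, beyond the growth that $L$ can handle directly. They are obtained through four compactness arguments, Liouville theorems for increments, and a long analysis of $L$ applied to the product of a polynomial and a power of the distance.

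We differentiate $v$ once more instead, and never leave the range of orders below $2s$. Let the free boundary be $\{x_n=g(x',t)\}$, with $g(0)=0$ and $\nabla g(0)=0$, and let $d$ be the distance to it. The second derivatives of $v$ solve the same linear equation as the first ones, but they blow up like $d^{s-1}$. Formally, for $i,j<n$,
\[
v_{ij}\approx g_ig_j\,v_{nn}-g_{ij}\,v_n,\qquad v_{nn}\simeq d^{s-1},\quad v_n\simeq d^s .
\]
An expansion of order less than $2s$ for the first derivatives shows that $\nabla g\in C^\beta$ for all $\beta<s$. The singular term $g_ig_jv_{nn}$ is quadratic in $\nabla g$, so at the origin it has order $2\beta+s-1$. Since $s>\frac12$ we may take $\beta>\frac12$, and then this order exceeds $s$. The same expansion can thus be applied to $v_{ij}$, and it shows that $D^2g\in C^{2\beta-1}$. Time derivatives are treated in the same way.

The whole argument consists of one comparison (Lemma~\ref{lem:decay}), whose barrier is built from $v_n$ and $v_{nn}$, and one improvement by blow-up (Proposition~\ref{prop:expansion}). We use three known results, stated in Section~\ref{sec:notation}, all of which are also used in \cite{K22}. No result of \cite{K22} is used.

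\begin{remark}
Several ingredients are borrowed. For bounded solutions, Proposition~\ref{prop:expansion} is essentially the first expansion of \cite[Proposition 3.4]{K22}, and its proof follows the blow-up scheme of \cite{Ser15,RS16}. Solutions that blow up like $d^{s-1}$ were studied in \cite{Aba15,Gru14}, and a maximum principle for them in the elliptic case is in \cite{RW24}. Differentiating level sets goes back to the hodograph method of \cite{KN77}, and tangential differentiation is also the source of the gain in \cite{BRW25}. What is new here, to our knowledge, is the use of second derivatives as large solutions with quadratically vanishing singular part.

We do not reprove the higher order boundary Harnack inequality \cite[Theorem 1.2]{K22}, which is of independent interest. Nor do we address whether the free boundary is $C^\infty$.
\end{remark}

\subsection{Organisation of the paper}
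Section~\ref{sec:notation} fixes the notation and states the results we quote. Section~\ref{sec:linear} contains the boundary expansion for large solutions, and Section~\ref{sec:fb} the proof of Theorem~\ref{thm:main}. Three standard lemmas are proved in the appendix.

\section{Notation and preliminary results}\label{sec:notation}

Throughout, $s\in(\frac12,1)$ and $P=\partial_t+L$. Equations are understood in the sense of distributions. Points are $X=(x,t)=(x',x_n,t)$, and $\nabla$, $D^2$ act only on the space variables. We set
\[
|X|_p=\max\{|x|,|t|^{\frac1{2s}}\},\qquad rX=(rx,r^{2s}t),\qquad Q_r(X_0)=\{|X-X_0|_p<r\},
\]
as well as $Q_r=Q_r(0)$, $S=\R^n\times(-1,1)$, and
\[
\Tail(Y)=\sup_{|t|<1}\int_{|y|\ge1}|Y(y,t)|\,|y|^{-n-2s}\,dy .
\]
The norm in $C^4(\R^n)$ includes the supremum of all derivatives up to order four. The letters $c,C$ denote positive constants that may change from line to line.

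For $\gamma\in(0,1]$, $C^\gamma_p$ denotes H\"older continuity with respect to $|\cdot|_p$, and $C^\gamma_t$ H\"older continuity in $t$, uniformly in the space variables. In our range of exponents the definition in \cite[Section 2]{K22} reads as follows.

\begin{definition}\label{def:holder}
Let $0<\alpha<2s-1$. A function $g(x',t)$ is $C^{2+\alpha}_p$ if $g,\nabla g,D^2g,\partial_tg$ are continuous and
\[
D^2g\in C^\alpha_p,\qquad \nabla g\in C_t^{\frac{1+\alpha}{2s}},\qquad \partial_tg\in C_p^{2+\alpha-2s}.
\]
The free boundary is $C^{2+\alpha}_p$ near a point if there, after a rotation of the space variables, it is the graph $\{x_n=g(x',t)\}$ of such a function.
\end{definition}

Our domains are of the form $\Omega=\{x_n>g(x',t)\}$, where $g$ is $C^1$ with bounded derivatives and $g(0)=0$. We write
\[
\Gamma=\partial\Omega,\qquad d(X)=\big(x_n-g(x',t)\big)_+,\qquad \bar X=\big(x',g(x',t),t\big)\in\Gamma .
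\]
By convention $d^{s-1}=0$ outside $\Omega$. Integrating first in $y_n$, we get for every ball
\begin{equation}\label{eq:int}
\int_{B_R(x)}d^{s-1}(y,t)\,dy\le CR^{n+s-1}.
\end{equation}
For $X_0\in\Gamma$ and $r\le1$, the rescaled domain $\{X: X_0+rX\in\Omega\}$ is of the same form, with no larger Lipschitz constant. If $X_k\in\Gamma$ converge and $r_k\to0$, then, because $2s>1$, the rescaled distances satisfy
\begin{equation}\label{eq:flat}
d_k(X):=r_k^{-1}d(X_k+r_kX)\longrightarrow (x\cdot\nu)_+\quad\text{locally uniformly,}
\end{equation}
for some $\nu\in\R^n$ with $\nu_n=1$.

We now state the three results on which the proof rests. Statement numbers refer to the arXiv versions.

\begin{theorem}[{\cite[Theorem 1.1, Corollaries 1.4 and 1.7]{FRS23}}]\label{thm:FRS}
Let $u$ solve \eqref{eq:problem} with $\varphi\in C^4(\R^n)$, and let $v=u-\varphi$.
\begin{enumerate}
\item[(i)] On $\R^n\times I$, for $I\Subset(0,T)$, the function $v$ is $C^1$ and $v,\nabla v,\partial_tv$ are bounded. Moreover $\nabla v$ is uniformly $C^s$ in $x$, and $\partial_tv\in C^\gamma_t$ for all $\gamma<\min\{s,\frac1s-1\}$. In particular $\partial_tv\in C^{1-s}_t$.
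\item[(ii)] Near a regular point, after a rotation of the space variables, $\{v>0\}=\{x_n>g(x',t)\}$ with $g\in C^{1,\tau}$ in $(x',t)$, for some $\tau>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{FR17}}]\label{thm:interior}
If $Pz=F$ in $Q_1$, then for every $\varepsilon>0$ the $C^{2s-\varepsilon}$ norm of $z$ in $x$ and its $C^{1-\varepsilon}$ norm in $t$ are bounded in $Q_{1/2}$ by $C_\varepsilon(\|z\|_{L^\infty(S)}+\|F\|_{L^\infty(Q_1)})$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.11]{FR17}}]\label{thm:liouville}
Let $z\in C(\R^{n+1})$ satisfy $Pz=0$ in $\{x\cdot\nu>0\}$ and $z=0$ in $\{x\cdot\nu\le0\}$. If $|z|\le C(1+|X|_p)^\mu$ for some $\mu<2s$, then $z=\kappa\,(x\cdot\nu)_+^s$ for a constant $\kappa$.
\end{theorem}

\section{Large solutions in moving domains}\label{sec:linear}

In this section we study solutions that may blow up like $d^{s-1}$ on $\Gamma$. We measure the size of their singular part by
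\[
\tr Y(X_1)=\limsup_{\Omega\ni X\to X_1}d^{1-s}(X)\,|Y(X)|,\qquad X_1\in\Gamma .
\]
We compare them with two given functions, which will later be cut-offs of $v_n$ and $v_{nn}$.

\begin{definition}\label{def:pair}
Two functions $h,H$ on $S$ form a \emph{reference pair} if, for some constant $C_0$,
\[
0\le h\le C_0d^s,\qquad 0\le H\le C_0d^{s-1}\qquad\text{in }S,
\]
and if in $\Omega\cap Q_1$ they are continuous, $\partial_th$ and $D^2h$ are locally bounded, and
\[
C_0h\ge d^s,\qquad C_0H\ge d^{s-1},\qquad |\nabla H|\le C_0d^{s-2},\qquad |Ph|+|PH|\le C_0 .
\]
\end{definition}

We fix a reference pair for the rest of the section. For $X_0\in\Gamma\cap Q_{1/2}$ and $r\le\frac12$, the functions $r^{-s}h(X_0+rX)$ and $r^{1-s}H(X_0+rX)$ form a reference pair for the rescaled domain, with the same $C_0$.

\subsection{A boundary estimate}

We begin by showing that a solution with small singular part and small exterior values is small near $\Gamma$, relative to the weight $1+d^{s-1}$.

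\begin{lemma}\label{lem:decay}
Let $\eta\in(0,1]$. Let $Y$ be a function on $S$, continuous in $\Omega\cap Q_1$, with $\Tail(Y)\le1$ and
\[
\begin{array}{rcll@{\qquad}rcll}
|Y|&\le&1+d^{s-1}&\text{in }Q_1,& |PY|&\le&1&\text{in }\Omega\cap Q_1,\\
|Y|&\le&\eta&\text{in }Q_1\setminus\Omega,& \tr Y&\le&\eta&\text{on }\Gamma\cap Q_1 .
\end{array}
\]

Then
\[
|Y|\le C\eta\,(1+d^{s-1})+Cd^{s/2}\qquad\text{in }Q_{1/2},
\]
where $C$ depends only on $n,s,\lambda,\Lambda,C_0$ and the Lipschitz constant of $g$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Y\one_{\{|x|<1\}}$, we may assume that $Y=0$ for $|x|\ge1$ and that $|PY|\le C$ in $\Omega\cap Q_{3/4}$. Fix a smooth function $0\le\zeta\le1$ with $\zeta=0$ in $Q_{1/2}$ and $\zeta=1$ outside $Q_{2/3}$. Our barrier is
\[
B=(\eta+\zeta)(1+2C_0H)+M\sqrt h,
\]
with $M$ large. We evaluate $P$ on its terms at a point $(x,t)\in\Omega\cap Q_{3/4}$, and omit $t$ from the notation.

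The identity $2\sqrt a\,(\sqrt a-\sqrt b)=a-b+(\sqrt a-\sqrt b)^2$ gives
\[
2\sqrt h\;P\sqrt h=Ph+\int\big(\sqrt{h(x)}-\sqrt{h(y)}\big)^2K(x-y)\,dy\ \ge\ -C+c\,d^{-s},
\]
because $h$ vanishes on a ball of radius $cd$ within distance $Cd$ of $x$. Hence there is $\rho\in(0,1)$ such that
\begin{equation}\label{eq:sqrt}
P\sqrt h\ge c\,d^{-3s/2}\qquad\text{in }U:=Q_{3/4}\cap\{0<d<\rho\}.
\end{equation}

Next,
\[
P(\zeta H)=\zeta PH+H\partial_t\zeta+\mathrm{p.v.}\!\int\big(\zeta(x)-\zeta(y)\big)H(y)K(x-y)\,dy .
\]
For $y\in B_{cd}(x)$, the product $(\zeta(x)-\zeta(y))H(y)$ differs from the odd function $H(x)\nabla\zeta(x)\cdot(x-y)$ by at most $Cd^{s-2}|x-y|^2$. So this ball contributes $O(d^{-s})$ to the integral. By \eqref{eq:int}, each annulus $\{R\le|x-y|<2R\}$ contributes $O(R^{-s})$. Summing over $R=2^jcd$, $j\ge0$, and using $d^{s-1}\le Cd^{-s}$, we get $|P(\zeta H)|\le Cd^{-s}$. Together with \eqref{eq:sqrt} this yields, for $M$ large,
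\[
PB\ge cMd^{-3s/2}-Cd^{-s}\ge|PY|\qquad\text{in }U .
\]

We claim that $|Y|\le B$ in $S\setminus U$. This is clear for $|x|\ge1$, and in $Q_1\setminus\Omega$ since $B\ge\eta$. In $(\Omega\cap Q_1)\setminus Q_{2/3}$ we have $B\ge1+2d^{s-1}$. In $Q_1\cap\{d\ge\rho\}$ it holds once $M$ is large. Finally, $B\ge2\eta d^{s-1}$ in $U$ and $\tr Y\le\eta$, so $|Y|\le B$ at the points of $U$ close to $\Gamma$.

The maximum principle (Lemma~\ref{lem:mp}), applied to $\pm Y-B$, gives $|Y|\le B$. Since $\zeta=0$ in $Q_{1/2}$, the lemma follows.
\end{proof}

\subsection{The boundary expansion}

A singular part of size $|X-X_0|_p^{\mu+1-s}d^{s-1}$ scales with order $\mu$ at $X_0$. The next result says that it does not obstruct an expansion of that order.

\begin{proposition}\label{prop:expansion}
Let $\mu\in(0,2s)$, $\mu\ne s$, and let $X_0\in\Gamma\cap Q_{1/2}$. Let $Y$ be a function on $S$, continuous in $\Omega\cap Q_1$, with
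\[
\begin{array}{rcll@{\qquad}rcll}
|Y|&\le&1+d^{s-1}&\text{in }S,& |PY|&\le&1&\text{in }\Omega\cap Q_1,\\
|Y|&\le&|X-X_0|_p^\mu&\text{in }Q_1\setminus\Omega,& \tr Y&\le&|X-X_0|_p^{\mu+1-s}&\text{on }\Gamma\cap Q_1 .
\end{array}
\]

Then there is $\kappa\in\R$, with $|\kappa|\le C$ and with $\kappa=0$ if $\mu<s$, such that
\[
|Y-\kappa h|\le C\,|X-X_0|_p^{\mu+1-s}\,d^{s-1}\qquad\text{in }\Omega\cap Q_1 .
\]
The constant $C$ does not depend on $X_0$ or $Y$.
\end{proposition}

\begin{proof}
All radii in this proof are integer powers of $2$. Set
\[
\|Y\|_r=\sup_{Q_r(X_0)\cap S}\frac{|Y|}{1+r^{1-s}d^{s-1}},
\]
and note that $\|h\|_r\le Cr^s$. Let $\kappa_r=(Y/h)(X_0+re_n)$ if $\mu>s$ and $r\le\frac14$, and let $\kappa_r=0$ otherwise. Define
\[
\theta(r)=\sup_{(X_0,Y)}\ \sup_{\rho\ge r}\ \rho^{-\mu}\|Y-\kappa_\rho h\|_\rho,
\]
where $(X_0,Y)$ ranges over all pairs satisfying the hypotheses. The function $\theta$ is finite and nonincreasing. Evaluating $Y-\kappa_{2r}h$ at $X_0+re_n$ gives $|\kappa_r-\kappa_{2r}|\le C\theta(r)r^{\mu-s}$. All $\kappa_r$ vanish if $\mu<s$, and if $\mu>s$ we can sum a geometric series. In both cases, for $\rho\ge r$,
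\begin{equation}\label{eq:growth}
|\kappa_r-\kappa_\rho|\le C\theta(r)\rho^{\mu-s},\qquad \|Y-\kappa_rh\|_\rho\le C\theta(r)\rho^\mu .
\end{equation}
In particular $|\kappa_r|\le C\theta(r)$.

Suppose that $\theta$ is bounded. Then $\kappa_r$ has a limit $\kappa$ as $r\to0$, and $\|Y-\kappa h\|_\rho\le C\rho^\mu$ for all $\rho$. Taking $\rho\simeq|X-X_0|_p$, so that $d(X)\le C\rho$, we obtain the claim.

Assume then, for a contradiction, that $\theta$ is unbounded. We can find pairs $(X_k,Y_k)$, with $X_k$ convergent, and radii $r_k\to0$ such that $\theta_k:=\theta(r_k)\to\infty$ and the functions
\[
Z_k(X)=\frac{(Y_k-\kappa_{r_k}h)(X_k+r_kX)}{\theta_k\,r_k^\mu}
\]
satisfy
\begin{equation}\label{eq:nontrivial}
\sup_{Q_1}\frac{|Z_k|}{1+d_k^{s-1}}\ge\frac12 .
\end{equation}
Here $\kappa_{r_k}$ is the constant associated with $(X_k,Y_k)$, and $d_k$ is as in \eqref{eq:flat}. By \eqref{eq:growth}, wherever $Z_k$ is defined,
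\begin{equation}\label{eq:Zgrowth}
|Z_k|\le CR^\mu\big(1+R^{1-s}d_k^{s-1}\big)\qquad\text{in }Q_R,\quad R\ge1 .
\end{equation}
By \eqref{eq:int}, the integral of $|Z_k(\cdot,t)|$ over $B_R$ is thus at most $CR^{n+\mu}$ for $|t|<R^{2s}$. As $\mu<2s$, the tails of $Z_k$ are uniformly integrable. Moreover $|PZ_k|\le Cr_k^{2s-\mu}\to0$ in $\{d_k>0\}\cap Q_{1/(2r_k)}$.

Fix $R\ge1$. For large $k$ the function $Z_k(RX)/(CR^\mu)$ satisfies the hypotheses of Lemma~\ref{lem:decay} in the rescaled domain, with $\eta=1/\theta_k$. Indeed, $h$ vanishes outside $\Omega$ and $\tr h=0$, so the exterior values and the singular part come from $Y_k$ alone. Hence
\begin{equation}\label{eq:Zdecay}
|Z_k|\le CR^\mu\Big(\theta_k^{-1}\big(1+R^{1-s}d_k^{s-1}\big)+(d_k/R)^{s/2}\Big)\qquad\text{in }Q_{R/2}.
\end{equation}
By the interior estimates (Lemma~\ref{lem:interior}), a subsequence of $Z_k$ converges locally uniformly in $\{x\cdot\nu>0\}$ to a function $Z$, which we extend by zero. By \eqref{eq:Zdecay}, $Z$ is continuous, $|Z|\le C(1+|X|_p)^\mu$, and
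\begin{equation}\label{eq:Zconv}
\frac{Z_k-Z}{1+d_k^{s-1}}\longrightarrow0\qquad\text{locally uniformly in }\R^{n+1}.
\end{equation}
In particular $Z_k\to Z$ in $L^1_{\rm loc}$, and so $PZ=0$ in $\{x\cdot\nu>0\}$. By Theorem~\ref{thm:liouville}, $Z$ is a multiple of $(x\cdot\nu)_+^s$.

If $\mu<s$, the growth bound forces $Z=0$. If $\mu>s$, then $Z_k(e_n,0)=0$ by the choice of $\kappa_{r_k}$, and again $Z=0$. Now \eqref{eq:Zconv} contradicts \eqref{eq:nontrivial}.
\end{proof}

\section{Regularity of the free boundary}\label{sec:fb}

Let $v=u-\varphi$, and translate a regular point to the origin. By Theorem~\ref{thm:FRS}, after rotating and extending $g$, the set $\{v>0\}$ coincides near the origin with a domain $\Omega$ as in Section~\ref{sec:notation}.

The setting is preserved by the rescaling $v\mapsto r^{-1-s}v(rX)$. So whenever a property has been proved near the origin, we may and do assume that it holds in $Q_4$. In the same way, the bounds of Theorem~\ref{thm:FRS}(i) hold for $|t|<4^{2s}$. Constants may now depend on $v$. Subscripts on $v$ denote derivatives, and the indices range over
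\[
j,k\in\{1,\dots,n,t\},\qquad a,b\in\{1,\dots,n-1,t\},\qquad i\in\{1,\dots,n-1\}.
\]

\subsection{The reference pair}

Since $v\ge0$ is $C^1$, all the $v_j$ vanish on $\{v=0\}$. Hence $|v_n|\le Cd^s$ near the origin. In $\{v>0\}$ we have
\[
Pv_j=-\partial_jL\varphi,
\]
and the right-hand side is bounded with bounded gradient, because $\varphi\in C^4$. By Lemma~\ref{lem:interior}, the $\nabla v_j$ are continuous and the $D^2v_j$ locally bounded in $\{v>0\}$. Then $v_{tt}=-Lv_t$ is continuous there too, so $v$ is $C^2$ in $(x,t)$ in this set.

Let $X\in\Omega$ be near the origin, let $0<\gamma<2s$, and let $z$ be a linear combination of the $v_j$ with bounded coefficients. Lemma~\ref{lem:interior}, applied in $Q_{cd(X)}(X)$, shows that
\begin{equation}\label{eq:scaled}
|z|\le C|\cdot-\bar X|_p^\gamma\ \text{ in }S\quad\Longrightarrow\quad d\,|\nabla z|+d^2|D^2z|+d^{2s}|\partial_tz|\le Cd^\gamma\ \text{ at }X .
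\end{equation}
In particular $|\nabla v_n|\le Cd^{s-1}$ and $|D^2v_n|\le Cd^{s-2}$.

\begin{lemma}\label{lem:blowup}
Let $X_m\in\Gamma$ tend to $0$, and let $r_m\to0$. Then a subsequence of $z_m(X)=r_m^{-s}v_n(X_m+r_mX)$ converges locally uniformly in $\R^{n+1}$ to $\kappa(x\cdot\nu)_+^s$, for some $\kappa\in\R$. The gradients converge locally uniformly in $\{x\cdot\nu>0\}$.
\end{lemma}

\begin{proof}
We have $|z_m|\le C|X|_p^s$. On compact sets and for large $m$ we also have $|z_m|\le Cd_m^s$, and $|Pz_m|\le Cr_m^s$ where $d_m>0$. Lemma~\ref{lem:interior} gives the convergence, and Theorem~\ref{thm:liouville} identifies the limit.
\end{proof}

Near the origin we have the nondegeneracy
\begin{equation}\label{eq:nondeg}
v_n\ge c\,d^s .
\end{equation}
This is part of the $C^{1,\alpha}$ theory, and \cite{K22} quotes it from \cite{BFR18,FRS23}. For completeness we derive it in Lemma~\ref{lem:hopf}. It implies that, near the origin,
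\begin{equation}\label{eq:vnn}
v_{nn}\ge c\,d^{s-1}.
\end{equation}
Indeed, take any sequence of points of $\Omega$ tending to $0$, and write them as $X_m+r_me_n$ with $X_m\in\Gamma$. In Lemma~\ref{lem:blowup} we have $\kappa\ge c$ by \eqref{eq:nondeg}. So, along a subsequence, $r_m^{1-s}v_{nn}(X_m+r_me_n)=\partial_nz_m(e_n,0)\to s\kappa\ge sc$.

Fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ in $B_2$. In $\Omega\cap Q_1$ we have
\begin{equation}\label{eq:first}
P(\chi v_j)=F^j:=-\partial_jL\varphi+\int\big(1-\chi(y)\big)v_j(y,t)K(x-y)\,dy .
\end{equation}
For $|x|\le\frac32$, the functions $F^j$ and $\nabla F^j$ are bounded. We extend the second derivatives of $v$ by zero outside $\Omega$. Suppose that $|v_{jk}|\le Cd^{s-1}$ in $Q_4$. Then $v_{jk}$ is integrable, and since $v_j$ is continuous across $\Gamma$, we have $\chi v_{jk}=\partial_k(\chi v_j)-(\partial_k\chi)v_j$ as distributions. The last term is bounded and vanishes for $|x|<2$. Therefore
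\begin{equation}\label{eq:second}
P(\chi v_{jk})=\partial_kF^j+O(1)\qquad\text{in }\Omega\cap Q_1 .
\end{equation}
By symmetry in $j,k$, it follows that $P(\chi v_{jk})$ is bounded unless $j=k=t$.

We conclude that $h=\chi v_n$ and $H=\chi v_{nn}$ form a reference pair.

\subsection{First derivatives}

From now on we fix
\[
\max\{\tfrac12,2s-1\}<\beta<s .
\]
For a constant vector $\xi=(\xi_a)\in\R^n$ we write
\[
E_{ab}[\xi]=(\partial_a-\xi_a\partial_n)(\partial_b-\xi_b\partial_n)v=v_{ab}-\xi_av_{bn}-\xi_bv_{an}+\xi_a\xi_bv_{nn}.
\]

\begin{lemma}\label{lem:first}
There is a bounded map $q=(q_a)$, defined on $\Gamma$ near the origin, such that for $X_0,X_1\in\Gamma$ and $X\in\Omega$ near the origin
\begin{equation}\label{eq:q}
|q(X_0)-q(X_1)|\le C|X_0-X_1|_p^\beta,\qquad \Big|\frac{v_a}{v_n}(X)-q_a(\bar X)\Big|\le Cd^\beta .
\end{equation}

Moreover, with $\bar q=q(\bar X)$, at the point $X$ we have for every $\xi\in\R^n$
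\begin{equation}\label{eq:quadratic}
|E_{ab}[\bar q]|\le Cd^{\beta-s},\qquad |E_{ab}[\xi]-E_{ab}[\bar q]|\le C\big(|\xi-\bar q|+d^\beta\big)^2d^{s-1}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi v_a$ is bounded and vanishes outside $\Omega$. By \eqref{eq:first}, Proposition~\ref{prop:expansion} applies to a multiple of it, with $\mu=s+\beta$. It gives bounded constants $q_a(X_0)$ such that
\[
\Big|\frac{v_a}{v_n}(X)-q_a(X_0)\Big|\le C\,\frac{|X-X_0|_p^{1+\beta}}{d(X)} .
\]
Taking $X_0=\bar X$ gives the second inequality in \eqref{eq:q}. The first follows by comparing the expansions at $X_0$ and at $X_1$ at the point $X=X_1+|X_0-X_1|_p\,e_n$.

Now fix $X$, and let $z^a=v_a-\bar q_av_n$. By \eqref{eq:q} and the boundedness of the $v_j$, we have $|z^a|\le C|\cdot-\bar X|_p^{s+\beta}$ in $S$. So \eqref{eq:scaled} gives, at $X$,
\[
|\nabla z^a|\le Cd^{s+\beta-1}\le Cd^{\beta-s},\qquad |\partial_tz^a|\le Cd^{\beta-s}.
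\]
Since $|v_{nn}|\le Cd^{s-1}$, the bounds \eqref{eq:quadratic} follow from the identities
\begin{align*}
E_{ab}[\bar q]&=\partial_az^b-\bar q_a\partial_nz^b,\\
E_{ab}[\xi]-E_{ab}[\bar q]&=(\bar q_a-\xi_a)\partial_nz^b+(\bar q_b-\xi_b)\partial_nz^a+(\bar q_a-\xi_a)(\bar q_b-\xi_b)v_{nn}.\qedhere
\end{align*}
\end{proof}

\subsection{Second derivatives}

Since $\beta>2s-1$, we have $d^{\beta-s}=o(d^{s-1})$ as $d\to0$. Taking $\xi=0$ in \eqref{eq:quadratic}, and recalling the bound on $\nabla v_n$ and on $\partial_nz^t$, we see that $|v_{jk}|\le Cd^{s-1}$ for all $j,k$. So \eqref{eq:second} holds for all second derivatives. Taking $\xi=q(X_0)$ and using \eqref{eq:q}, we obtain the key estimate
\begin{equation}\label{eq:key}
\tr E_{ab}[q(X_0)](X_1)\le C|q(X_1)-q(X_0)|^2\le C|X_1-X_0|_p^{2\beta}
\end{equation}
for $X_0,X_1\in\Gamma\cap Q_1$. It allows us to apply Proposition~\ref{prop:expansion} a second time.

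\begin{proposition}\label{prop:second}
There are bounded functions $\kappa_{ia}\in C_p^{2\beta-1}$, defined on $\Gamma$ near the origin, such that at every $X\in\Omega$ near the origin
\[
\big|E_{ia}[q(\bar X)]-\kappa_{ia}(\bar X)\,v_n\big|\le Cd^{s+2\beta-1},\qquad \big|E_{tt}[q(\bar X)]\big|\le Cd^{2s(1-s)} .
\]
\end{proposition}

\begin{proof}
Let $X_0\in\Gamma\cap Q_{1/2}$ and $Y=\chi E_{ia}[q(X_0)]$. This is a linear combination, with bounded constant coefficients, of functions $\chi v_{jk}$ other than $\chi v_{tt}$. Hence $|Y|\le Cd^{s-1}$, and $PY$ is bounded in $\Omega\cap Q_1$ by \eqref{eq:second}. In view of \eqref{eq:key}, Proposition~\ref{prop:expansion} applies to a multiple of $Y$, with $\mu=s+2\beta-1\in(s,2s)$. We get
\begin{equation}\label{eq:Eexp}
\big|E_{ia}[q(X_0)]-\kappa_{ia}(X_0)v_n\big|\le C|X-X_0|_p^{2\beta}\,d^{s-1}\qquad\text{in }\Omega\cap Q_1 .
\end{equation}
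The choice $X_0=\bar X$ gives the first estimate.

To compare two boundary points, let $\rho=|X_0-X_1|_p$ and $X=X_1+\rho e_n$. By \eqref{eq:q} and \eqref{eq:quadratic}, the values of $E_{ia}[q(X_0)]$ and $E_{ia}[q(X_1)]$ at $X$ differ by at most $C\rho^{s+2\beta-1}$. Using \eqref{eq:Eexp} at both points and dividing by $v_n(X)\ge c\rho^s$, we find $|\kappa_{ia}(X_0)-\kappa_{ia}(X_1)|\le C\rho^{2\beta-1}$.

Now let $Y=\chi E_{tt}[q(X_0)]$. This time $PY=\partial_tF^t+O(1)$, and $\partial_tF^t$ need not be bounded. We move it to the exterior data. Fix $\tilde\chi\in C_c^\infty(B_{3/2})$ with $\tilde\chi=1$ in $B_1$, and set
\[
\psi(x,t)=\tilde\chi(x)\big(F^t(x,t)-F^t(X_0)\big).
\]
Since $\partial_tL\varphi=0$ and $K\in C^2(\mathbb S^{n-1})$, formula \eqref{eq:first} shows that $\psi$ is uniformly $C^2$ in $x$. So $L\psi$ is bounded, and $P(Y-\psi)$ is bounded in $\Omega\cap Q_1$. Since $v_t\in C_t^{1-s}$, we also have
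\[
|\psi|\le C|X-X_0|_p^\mu,\qquad\text{where now }\mu=2s(1-s)<s .
\]
Finally $\mu+1-s<1<2\beta$, so by \eqref{eq:key} Proposition~\ref{prop:expansion} applies to a multiple of $Y-\psi$, and $\kappa=0$. At points $X$ with $\bar X=X_0$ it gives $|Y|\le|\psi|+Cd^\mu\le Cd^\mu$.
\end{proof}

Theorem~\ref{thm:main} now follows by approximating the free boundary with level sets of~$v$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\beta$ can be taken arbitrarily close to $s$, it suffices to treat $\alpha=2\beta-1$. Near the origin $v_n\simeq d^s$, and hence $v\simeq d^{1+s}$. So, in a fixed neighbourhood of the origin and for small $\rho>0$, the set $\{v=\rho^{1+s}\}$ is the graph of a $C^2$ function $G^\rho(x',t)$ with $G^\rho-g\simeq\rho$. Implicit differentiation gives
\[
\partial_aG^\rho=-w_a,\qquad \partial_a\partial_bG^\rho=-\frac{E_{ab}[w]}{v_n},
\]
where everything on the right is evaluated at $X=(x',G^\rho(x',t),t)$, and $w$ is the constant vector $w_a=(v_a/v_n)(X)$. By \eqref{eq:q} and \eqref{eq:quadratic}, replacing $w$ by $q(\bar X)$ changes $E_{ab}[w]$ by at most $C\rho^{s+\alpha}$. We regard $q$ and $\kappa_{ia}$ as functions of $(x',t)$. Then \eqref{eq:q} and Proposition~\ref{prop:second} yield
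\begin{equation}\label{eq:G}
|\partial_aG^\rho+q_a|\le C\rho^\beta,\qquad |\partial_i\partial_aG^\rho+\kappa_{ia}|\le C\rho^{\alpha},\qquad |\partial_t^2G^\rho|\le C\rho^{s-2s^2}.
\end{equation}

Letting $\rho\to0$, we find $\partial_ag=-q_a$ and $\partial_i\partial_ag=-\kappa_{ia}\in C^\alpha_p$. Thus $D^2g\in C_p^\alpha$, the gradient $\nabla g$ is Lipschitz in $t$, and $\partial_tg$ is Lipschitz in $x'$. As $1+\alpha<2s$, the only part of Definition~\ref{def:holder} left to check is the regularity of $\partial_tg$ in time.

For small $\sigma>0$, use \eqref{eq:G} with $\rho$ defined by $\rho^{2s^2}=\sigma$:
\[
|\partial_tg(x',t+\sigma)-\partial_tg(x',t)|\le C\rho^\beta+C\sigma\rho^{s-2s^2}\le C\rho^\beta=C\big(\sigma^{\frac1{2s}}\big)^{\beta/s}.
\]
Since $s>\frac12$,
\[
\frac\beta s=1-\frac{s-\beta}{s}\ge1-2(s-\beta)=2+\alpha-2s .
\]
Hence $\partial_tg\in C_p^{2+\alpha-2s}$, and $g\in C_p^{2+\alpha}$.
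\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{lem:interior}
Let $K\in C^1(\mathbb S^{n-1})$, let $Pz=F$ in $Q_1$, and let $N=\|z\|_{L^\infty(Q_1)}+\Tail(z)+\|F\|_{L^\infty(Q_1)}$. Then
\begin{align*}
\|z\|_{C^{1/2}(Q_{1/2})}+\|\nabla z\|_{L^\infty(Q_{1/2})}&\le CN,\\
\|\nabla z\|_{C^{1/2}(Q_{1/2})}+\|D^2z\|_{L^\infty(Q_{1/2})}+\|\partial_tz\|_{L^\infty(Q_{1/2})}&\le C\big(N+\|\nabla F\|_{L^\infty(Q_1)}\big).
\end{align*}
\end{lemma}

\begin{proof}
Multiply $z$ by a smooth cut-off in $x$, supported in $B_1$. Well inside the set where the cut-off equals $1$, this changes $F$ by a function which is bounded by $CN$, together with its gradient. Since $2s>1$, Theorem~\ref{thm:interior} and a covering argument give the first estimate, in any $Q_r$ with $r<1$.

Now use a cut-off supported in such a smaller ball. The spatial derivatives of the product are bounded, and they solve the differentiated equation. Applying Theorem~\ref{thm:interior} to them bounds $\nabla z$ and $D^2z$ as claimed. Finally, $\partial_tz=F-Lz$.
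\end{proof}

\begin{lemma}\label{lem:mp}
Let $U\Subset Q_1$ be open. Let $W$ be continuous in $U$, with $(1+|x|)^{-n-2s}W\in L^1(S)$. Assume that $PW\le0$ in $U$, that $W\le0$ in $S\setminus U$, and that $\limsup W\le0$ as $\partial U$ is approached from within $U$. Then $W\le0$.
\end{lemma}

\begin{proof}
Suppose that $W>m>0$ at some point. Then $A=\{W\ge m\}$ is a compact subset of $U$. Extend $W$ by zero outside $S$, and let $W_\varepsilon$ be its mollification. For small $\varepsilon$ we have $\sup W_\varepsilon>m$, while $W_\varepsilon\le m$ at distance greater than $\varepsilon$ from $A$. So $W_\varepsilon$ attains its global maximum within distance $\varepsilon$ of $A$, where $PW_\varepsilon\le0$. But at that point $\partial_tW_\varepsilon=0$ and $LW_\varepsilon>0$, a contradiction.
\end{proof}

The last lemma is the nondegeneracy \eqref{eq:nondeg}. Its proof uses the Hopf barrier of \cite{RS17}, and from Section~\ref{sec:fb} only what precedes \eqref{eq:nondeg}.

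\begin{lemma}\label{lem:hopf}
In the setting of Section~\ref{sec:fb}, $v_n\ge c\,d^s$ near the origin.
\end{lemma}

\begin{proof}
We may assume that $g\in C^{1,\tau}$ has compact support, and that $\tau$ is so small that $\tau<2s-1$ and $\gamma:=s+\frac{\tau s}2<1$. Let $\delta$ be a regularized distance \cite{Lie85}. This means that $\delta/(x_n-g)$ lies between two positive constants, that the first derivatives of $\delta$ in $(x,t)$ are bounded and $\tau$-H\"older, and that $\delta\in C^2(\Omega)$ with $|D^2\delta|\le Cd^{\tau-1}$. In particular $\partial_n\delta\ge c$ near $\Gamma$.

Let $X_0\in\Omega$ with $d=d(X_0)$ small, and let $\ell(x)=\delta(X_0)+\nabla\delta(X_0)\cdot(x-x_0)$. For $\sigma\in\{s,\gamma\}$, the difference $|\delta_+^\sigma(x,t_0)-\ell_+^\sigma(x)|$ is at most $C|x-x_0|^{(1+\tau)\sigma}$ in $\R^n$, and at most $Cd^{\sigma+\tau-2}|x-x_0|^2$ in $B_{cd}(x_0)$. Also $|\partial_t\delta^\sigma|\le Cd^{\sigma-1}$. Therefore
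\[
P\delta_+^\sigma=L\ell_+^\sigma+O(d^{\sigma-2s+\tau\sigma})\qquad\text{at }X_0 .
\]
At $x_0$ we have $L\ell_+^s=0$ and $L\ell_+^\gamma\le-cd^{\gamma-2s}$; see \cite[Section 2]{RS16}. Hence there is $\rho>0$ such that
\[
\Phi:=(\delta_+^s+\delta_+^\gamma)\one_{\{|x|<2\}}\quad\text{satisfies}\quad P\Phi\le-1\ \text{ in }U:=Q_{3/4}\cap\{0<d<\rho\}.
\]
The function $\delta(rX)/r$, for $r\le1$, has the same properties in the rescaled domain. So the same $\rho$ works at all scales. From now on $d$, $\Phi$ and $U$ refer to the rescaled domain.

By Lemma~\ref{lem:blowup}, $z(X):=r^{-s}v_n(rX)$ converges to $\kappa(x\cdot\nu)_+^s$ along a sequence $r\to0$. Integrating in $x_n$, we see that $r^{-1-s}v(rX)\to\frac{\kappa}{1+s}(x\cdot\nu)_+^{1+s}$ locally uniformly. As the origin is a regular point, $\kappa>0$. So there is $c_1>0$ such that, along the sequence,
\begin{equation}\label{eq:hopf}
z\ge2c_1\Phi-o(1)\qquad\text{in }B_2\times(-1,1).
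\end{equation}
Since $|z|\le C|X|_p^s$, we also have $\Tail(z_-)\to0$. Let $\bar z=z$ for $|x|<2$ and $\bar z=z_+$ for $|x|\ge2$. Then $P\bar z\ge-o(1)$ in $U$.

With $\zeta$ as in the proof of Lemma~\ref{lem:decay}, set $W=c_1\Phi-\bar z-\varepsilon\zeta$. Fix $\varepsilon>0$ with $\varepsilon|P\zeta|\le c_1/2$, and then take $r$ small. We get $PW\le0$ in $U$. Moreover $W\le0$ in $S\setminus U$. This is clear where $|x|\ge2$ or $d=0$. It follows from \eqref{eq:hopf} at the remaining points, because there either $d\ge\rho$ or $\zeta=1$. By Lemma~\ref{lem:mp}, $z\ge c_1\Phi\ge cd^s$ in $Q_{1/2}$.
\end{proof}

\end{document}
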